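\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\dd}{\mathrm d}
\newcommand{\cc}{\mathsf c}
\newcommand{\sh}{\mathsf s}

\begin{document}
\title[Kummer varieties of arbitrary curves]
{Kleinian functions and matrix realization of the Kummer varieties of arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every curve of genus $g\ge2$ we give $O(g^4)$ cubics which generate the ideal of the Jacobian minus the theta divisor. We realize the corresponding Kummer variety as the locus where a matrix of affine-linear forms in $(g^3+5g)/6$ variables loses rank. For a general curve the functions $\wp_{ij}$ alone suffice, with a matrix of $3g(g-1)$ columns. For some bielliptic curves they do not.
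\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the algebraic relations between the Kleinian functions
\[
\wp_{ij}(u)=-\frac{\partial^2\ln\sigma(u)}{\partial u_i\partial u_j},\qquad
\wp_{ijk}(u)=\frac{\partial\wp_{ij}(u)}{\partial u_k}
\]
of a smooth projective complex curve $V$ of genus $g\geq2$. They are regular on the complement $J^\circ$ of the theta divisor in $\Jac(V)$, and we put $\Kum^\circ=J^\circ/\pm$. For hyperelliptic $V$, Buchstaber, Enolskii and Leykin \cite{BEL} described $J^\circ$ as an intersection of cubics, and $\Kum^\circ$ by the condition $\operatorname{rank}H\le3$ on a matrix $H$ whose entries are affine-linear in the $\wp_{ij}$. We obtain descriptions of both kinds for every curve.

The genus two case is due to Baker \cite{Ba}, and another model of hyperelliptic $J^\circ$ to Mumford \cite{Mu2}. The projective hyperelliptic Kummer varieties have recently been described by a rank condition in a spinor variety \cite{LT,Pa}. Relations for trigonal and other $(n,s)$-curves are found in \cite{BEL2,EEO,Ber}, and Beauville \cite{Bea} presents $J^\circ$ for spectral curves as a quotient of a variety of matrix polynomials. The equations available for all curves use theta functions \cite{Mu1,Kh} or abeliants \cite{An}, and require a number of coordinates exponential in $g$. Ben-Zvi and Biswas \cite{BB} proved for every curve that the $\wp_{ij}$ define a finite map of $J^\circ$, but did not give equations for its image. We know of no earlier equations of $J^\circ$ or $\Kum^\circ$ which hold for all curves and have size polynomial in $g$.

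Our coordinates come from cyclic products of Szeg\H o kernels. Such products are classical \cite{Fa} and have been studied in string theory \cite{DHS}. The space $\Lambda^3H^0(V,K)$, which supplies our additional coordinates, also occurs in the filtration of the second order theta functions in \cite{PP}. The idea of testing reducibility by closed $1$-forms is taken from Ruppert \cite{Ru} and Gao \cite{Gao}, who apply it to plane curves. The argument with valences in Theorem~\ref{thm:wp} is the classical one for Scorza correspondences \cite[\S5.5]{Do}.

The plan is the following. Section~1 collects facts on the Szeg\H o kernel, and Section~2 introduces the coordinates. Section~3 contains three results.
\begin{itemize}
\item For every curve, $(4g+1)^4$ cubics in $O(g^3)$ variables generate the ideal of $J^\circ$ (Theorem~\ref{thm:cubic}).
\item For every curve, $\Kum^\circ$ maps bijectively onto the locus where a matrix with $O(g^4)$ rows and columns loses rank. The entries are affine-linear in $\binom{g+1}2+\binom g3$ variables. The associated bilinear equations define the desingularization of $\Kum^\circ$ as a scheme (Theorem~\ref{thm:kum}).
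\item If $\operatorname{End}\Jac(V)=\mathbb Z$, the same holds for a matrix with $3g(g-1)$ columns whose entries are affine-linear in the $\wp_{ij}$ alone (Theorem~\ref{thm:wp}).
\end{itemize}
In Section~4 we specialize to hyperelliptic curves, and show that for each $g\ge4$ the last result fails for some curves.

\section{Preliminaries}

\subsection{Multidifferentials}
Let $K$ be the canonical bundle of $V$ and $\dd u_1,\dots,\dd u_g$ a basis of $H^0(K)$. Numerical subscripts on a multidifferential show its arguments: $F_{12}=F(x_1,x_2)$. We identify multidifferentials with their coefficients in local coordinates, and permutations act on them without signs. The diagonal of $V^2$ is $\Delta$. For a divisor $D$ on $V^2$ we write $D^t$ for its transpose and $D_{ij}$ for its pull-back to $V^n$ by $(x_i,x_j)$. A divisor is \emph{prime} if it is reduced and irreducible. An effective divisor disjoint from $\Delta$ contains no fibre of either projection.

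Suppose a line bundle on $V^n$ has degree at most $d$ in each variable, and let $\Sigma\subset V$ consist of $d+1$ points. A section vanishing on $\Sigma^n$ is zero, by induction on $n$. So an identity between sections amounts to $(d+1)^n$ scalar equations. All our counts of equations and rows are obtained in this way.

\subsection{The Szeg\H o kernel}
We identify $\Jac(V)$ with $\mathrm{Pic}^{g-1}(V)$ by means of a theta characteristic. Then $J^\circ=\{L:h^0(L)=0\}$, and $u\mapsto-u$ becomes $L\mapsto L^\vee=K\otimes L^{-1}$. The fixed points in $J^\circ$ will be called \emph{half-periods}. We denote by $\widetilde{\Kum}$ the quotient by $\pm$ of the blow-up of $J^\circ$ at the half-periods. It is smooth of dimension $g$.

For $L\in J^\circ$ the bundle $L\boxtimes L^\vee$ has no cohomology, and $L\boxtimes L^\vee(\Delta)$ is trivial on $\Delta$. Hence $H^0(L\boxtimes L^\vee(\Delta))$ is spanned by one section, the \emph{Szeg\H o kernel}
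\[
S_L(x,y)=\frac1{x-y}+O(1),\qquad S_{L^\vee}(x,y)=-S_L(y,x).
\]
Its divisor $D_L$ is disjoint from $\Delta$ and determines $L$. Moreover $D_{L^\vee}=D_L^t$.

\begin{lemma}\label{lem:D}
{\rm(a)} Let $D$ be an effective divisor disjoint from $\Delta$ with $\OO(D)\cong L\boxtimes L'(\Delta)$. Then $L\in J^\circ$, $L'\cong L^\vee$ and $D=D_L$.

{\rm(b)} For $D=D_L$ we have $h^0(\OO_D(D))\le g$.
\end{lemma}

\begin{proof}
(a) Restriction to $\Delta$ gives $L\otimes L'\cong K$. Let $S$ be a section with divisor $D$, and let $s\in H^0(L)$. For fixed $x$, the differential $s(y)S(x,y)$ has at most a simple pole at $y=x$, with residue a nonzero multiple of $s(x)$. The residue theorem gives $s=0$. In the same way $H^0(L^\vee)=0$. Thus $L\in J^\circ$ and $S$ is a multiple of $S_L$.

(b) Since $h^0(\OO(D))=1$, the space $H^0(\OO_D(D))$ is the kernel of $H^1(\OO_{V^2})\to H^1(\OO(D))$. The map $\OO\to\OO(D)$ is an isomorphism along $\Delta$. So this kernel lies in the kernel of $H^1(\OO_{V^2})\to H^1(\OO_\Delta)$, which has dimension $g$.
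\end{proof}

\subsection{Two standard facts}

\begin{lemma}\label{lem:iso}
Let $X'$ be a smooth irreducible variety of dimension $g$, and $X$ a scheme of finite type over $\C$ whose tangent spaces have dimension at most $g$. A morphism $X'\to X$ which is bijective on closed points is an isomorphism.
\end{lemma}

\begin{proof}
The scheme $X$ is irreducible of dimension $g$, hence smooth. A bijective morphism of smooth complex varieties is an isomorphism.
\end{proof}

\begin{lemma}[\cite{CM}]\label{lem:CM}
Let $\beta$ be a germ of a closed meromorphic $1$-form on a smooth surface, with poles bounded by $\prod f_i^{n_i}$, where the $f_i$ are distinct irreducible germs and $n_i\geq1$. Then
\[
\beta=\sum_i\lambda_i\frac{\dd f_i}{f_i}+\dd\Bigl(h\Big/\prod_i f_i^{n_i-1}\Bigr)
\]
with $\lambda_i\in\C$ and $h$ holomorphic.
\end{lemma}

The \emph{residue} $\lambda_i$ is a period of $\beta$ over a small loop. For a global closed form it is therefore constant along each irreducible component of the polar curve.

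\section{Kleinian functions}

\subsection{Cyclic products}
For $L\in J^\circ$ and $S=S_L$ put
\[
\Omega_{12}=-S_{12}S_{21},\qquad A_{123}=S_{12}S_{23}S_{31},\qquad C_{1234}=S_{12}S_{23}S_{34}S_{41}.
\]
These are meromorphic multidifferentials, invariant under cyclic permutations. Put also
\[
Q=\tfrac12(A_{123}-A_{132}),\qquad T=\tfrac12(A_{123}+A_{132}),\qquad U=\tfrac12(C_{1234}-C_{4321}).
\]
When the dependence on $L$ matters we write $\Omega_L$, $A_L$ and so on. Under $L\mapsto L^\vee$ the forms $\Omega,Q$ are even, and $T,U$ are odd. The form $Q$ is alternating, and $T$ is symmetric and holomorphic. From the definitions,
\begin{equation}\label{basic}
\operatorname*{Res}_{x_2=x_1}A_{123}=\Omega_{13},\qquad A_{123}A_{134}=-\Omega_{13}C_{1234}.
\end{equation}

Let $\theta$ be the theta function of the theta divisor, $E(x,y)=x-y+\cdots$ the prime form, and $u$ the point corresponding to $L$. Write $y-x$ for $\int_x^y\dd\mathbf u$, and put $\nabla_z=\sum_k\dd u_k(z)\,\partial/\partial u_k$. We use three formulas of Fay \cite[Chapter II, in particular Proposition 2.10 and Corollary 2.12]{Fa}:
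\begin{gather}
S(x,y)=\frac{\theta(u+y-x)}{\theta(u)E(x,y)},\label{fay1}\\
\Omega(x,y)=\omega(x,y)-\sum_{i,j}\wp_{ij}(u)\,\dd u_i(x)\,\dd u_j(y),\label{fay2}\\
\nabla_z\ln S(x,y)=\frac{S(x,z)S(z,y)}{S(x,y)}+\varpi_{x-y}(z).\label{fay3}
\end{gather}
Here $\varpi_{x-y}=-\varpi_{y-x}$ is the normalized differential of the third kind, and $\omega$ is a fixed symmetric bidifferential whose only singularity is $(x-y)^{-2}$. The function $\sigma$ is $\theta$ times the exponential of a quadratic form, and choosing this form is equivalent to choosing $\omega$.

By \eqref{fay1}, the coefficients of $\Omega_L,A_L,C_L$ are regular functions on $J^\circ$. By \eqref{fay3} we have $\nabla_{x_3}\Omega_{12}=-2T_{123}$, that is,
\begin{equation}\label{T}
T_{123}=\tfrac12\sum_{i,j,k}\wp_{ijk}(u)\,\dd u_i(x_1)\,\dd u_j(x_2)\,\dd u_k(x_3).
\end{equation}

\subsection{Coordinates}
Let $\mathcal B$ be the affine space of bidifferentials
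\[
\Omega=\omega-\sum p_{ij}\,\dd u_i(x)\,\dd u_j(y),\qquad p_{ij}=p_{ji}.
\]
Regarded as a section of $K\boxtimes K(2\Delta)$, each $\Omega\in\mathcal B$ has a symmetric divisor $Z$ disjoint from $\Delta$. For $\Omega_L$ this divisor is $D_L+D_L^t$.

Let $\mathcal Q$ be the affine space of alternating sections $Q$ of
\[
\mathcal N=K^{\boxtimes3}(\Delta_{12}+\Delta_{23}+\Delta_{31})
\]
whose residue $\Omega_{13}=\operatorname*{Res}_{x_2=x_1}Q_{123}$ belongs to $\mathcal B$. Whenever $Q\in\mathcal Q$ is given, $\Omega$ denotes this residue, and $\Pi=\Omega_{12}\Omega_{23}\Omega_{31}$.

The residue map $\mathcal Q\to\mathcal B$ is onto, because the $\Omega_L$ affinely span $\mathcal B$. Indeed, if $\sum c_{ij}\wp_{ij}$ is constant, then $\sum c_{ij}\,\partial_i\theta\,\partial_j\theta=0$ on the theta divisor, and $c_{ij}=0$ since the Gauss map is dominant. Fix an affine section $Q^0:\mathcal B\to\mathcal Q$. Then
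\[
Q=Q^0(\Omega)+\sum_{i<j<k}q_{ijk}\,\dd u_i\wedge\dd u_j\wedge\dd u_k,
\]
where the wedge denotes the alternation in $x_1,x_2,x_3$. So $(p_{ij},q_{ijk})$ are coordinates on $\mathcal Q$, and
\[
\dim\mathcal Q=\binom{g+1}2+\binom g3=\frac{g^3+5g}6 .
\]
Finally let $\mathcal T=\mathrm{Sym}^3H^0(K)$. We identify $(Q,T)\in\mathcal Q\times\mathcal T$ with the cyclically invariant section $A=Q+T$ of $\mathcal N$.

\section{Basic relations}

\subsection{Fundamental cubic relations}

\begin{theorem}\label{thm:cubic}
For every curve $V$, the map $L\mapsto A_L$ is an isomorphism of $J^\circ$ onto the closed subscheme $X\subset\mathcal Q\times\mathcal T$ defined by
\begin{equation}\label{flip}
\Omega_{24}A_{123}A_{134}=\Omega_{13}A_{234}A_{124}.
\end{equation}
As a set, $X$ is already defined by
\begin{equation}\label{three}
T^2=Q^2-\Omega_{12}\Omega_{23}\Omega_{31}.
\end{equation}
\end{theorem}

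Both sides of \eqref{flip} are sections of one line bundle, of degree $4g$ in each variable. So the theorem gives $(4g+1)^4$ polynomials of degree at most $3$ generating the prime ideal of $J^\circ$.

\begin{proof}
By \eqref{basic}, for $A=A_L$ both sides of \eqref{flip} equal $-\Omega_{13}\Omega_{24}C_{1234}$. For any solution of \eqref{flip}, multiply by $(x_4-x_2)^2$ and let $x_4\to x_2$. This gives $A_{123}A_{132}=-\Pi$, which is \eqref{three}.

\emph{Points.} Let $A$ satisfy \eqref{three}. The divisor of $A$, as a section of $\mathcal N$, is bounded by $Z_{12}+Z_{23}+Z_{31}$. These three divisors have no common components, because $Z$ contains no fibre. By cyclic invariance,
\[
\operatorname{div}A=D_{12}+D_{23}+D_{31}\qquad\text{with }0\le D\le Z.
\]
Restricting to a fixed value of $x_3$ shows that $\OO(D)\cong L\boxtimes L'(\Delta)$ for some $L,L'$. By Lemma~\ref{lem:D}(a), $D=D_L$ with $L\in J^\circ$. So $A$ is a constant multiple of $A_L$. The constant is $1$, since both residues lie in $\mathcal B$. As $A_L$ determines $D_L$, the map $J^\circ\to X$ is bijective.

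\emph{Tangent spaces.} Let $\dot A$ be tangent to $X$ at $A=A_L$, and let $D=D_L$. The residue $\dot\Omega$ of $\dot A$ is holomorphic. The rational functions $a=\dot A/A$ and $w=\dot\Omega/\Omega$ satisfy
\[
w_{24}+a_{123}+a_{134}=w_{13}+a_{234}+a_{124}.
\]
For $c\in V$ let $Z(c)=\{x:(x,c)\in Z\}$ and $W_c=(V\setminus Z(c))^2$. The function $a(\cdot,\cdot,c)$ is a section of $\OO(D)$ over $W_c$. If $(c,c')\notin Z$, then
\begin{equation}\label{glue}
a(x,y,c)-a(x,y,c')=w(x,c)-w(y,c')+a(y,c,c')-a(x,c,c'),
\end{equation}
and the right side is regular on $W_c\cap W_{c'}$.

Fix three general points $c_1,c_2,c_3$. Then $(c_i,c_j)\notin Z$, and the finite sets $Z(c_i)$ are disjoint, so the $W_{c_i}$ cover $V^2$. By \eqref{glue}, the polar parts of the $a(\cdot,\cdot,c_i)$ glue to a section of $\OO(D)/\OO=\OO_D(D)$. This section depends linearly on $\dot A$.

Suppose that it vanishes. By \eqref{glue}, for general $c$ the function $a(\cdot,\cdot,c)$ has no pole along any component of $D$. Hence $a$ has no pole along $D_{12}$. By cyclic invariance it has no poles at all, so it is a constant. Then $\dot\Omega=a\Omega$, which forces $a=0$.

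The tangent space therefore embeds in $H^0(\OO_D(D))$. Lemmas~\ref{lem:D}(b) and~\ref{lem:iso} finish the proof.
\end{proof}

In this model the involution is $(Q,T)\mapsto(Q,-T)$. Thus $T_L=0$ exactly at the half-periods. At a half-period the differential of $L\mapsto Q_L$ is zero, and that of $L\mapsto T_L$ is injective.

\begin{cor}\label{cor:ideal}
Let $t_\alpha$ be linear coordinates on $\mathcal T$. The functions $p_{ij}$, $q_{ijk}$ and $r_{\alpha\beta}=t_\alpha t_\beta$ give a closed embedding of $\Kum^\circ$. Its ideal is generated by the $2\times2$ minors of the symmetric matrix $(r_{\alpha\beta})$, the part of \eqref{flip} even in $T$, and the products of the odd part with the $t_\alpha$. All these have degree at most $3$.
\end{cor}

\begin{proof}
The even subring of $\C[p,q,t]$ is $\C[p,q,r]$ modulo the minors. The ideal of $X$ is invariant, so it is generated by the even and odd parts of \eqref{flip}. Its even part is generated by the listed elements, and taking invariants is exact.
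\end{proof}

\subsection{Determinantal form}
We now eliminate the odd functions. Let $\mathcal U$ be the space of sections $U$ of $K^{\boxtimes4}(\Delta_{12}+\Delta_{23}+\Delta_{34}+\Delta_{41})$ such that $U_{1234}=U_{2341}=-U_{4321}$. For $Q\in\mathcal Q$ define a linear map on $\mathcal T\oplus\mathcal U$ by
\begin{equation}\label{M}
M(Q)(T,U)=T_{123}Q_{134}+Q_{123}T_{134}+\Omega_{13}U_{1234}.
\end{equation}
Its matrix has $O(g^4)$ rows and columns, and its entries are affine-linear in $p_{ij},q_{ijk}$. An element $(T,U)$ of its kernel is determined by $T$. The odd part of the second formula in \eqref{basic} reads
\begin{equation}\label{MK}
M(Q_L)(T_L,U_L)=0.
\end{equation}

\begin{theorem}\label{thm:kum}
For every curve $V$ the following statements hold.
\begin{enumerate}
\item The map $L\mapsto Q_L$ induces a bijection of $\Kum^\circ$ onto the set of $Q\in\mathcal Q$ with $\ker M(Q)\ne0$.
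\item The kernel of $M(Q_L)$ has dimension $g$ if $L$ is a half-period. Otherwise it is spanned by $(T_L,U_L)$.
\item The subscheme $Y\subset\mathcal Q\times\mathbb P(\mathcal T\oplus\mathcal U)$ defined by $M(Q)(T,U)=0$ is isomorphic to $\widetilde{\Kum}$.
\end{enumerate}
In particular, away from the half-periods, $\Kum^\circ$ is isomorphic to the scheme defined by the maximal minors of $M$.
\end{theorem}

The main point is that the linear equation \eqref{M} implies the nonlinear equation \eqref{flip}.

\begin{lemma}\label{lem:key}
Let $R=\C$ or $R=\C[\epsilon]/(\epsilon^2)$. Let $Q,T,U$ have coefficients in $R$, with $M(Q)(T,U)=0$ and $T$ nonzero modulo the maximal ideal. Then
\[
Q^2-\Pi=\lambda T^2
\]
for a unique $\lambda\in R$. If $\mu\in R$ and $\mu^2=\lambda$, then $Q+\mu T$ is an $R$-point of $X$.
\end{lemma}

\begin{proof}
By analytic continuation it suffices to keep all variables in one small coordinate disc. There $\Omega=\rho^2$, where $(x-y)\rho(x,y)$ is holomorphic, symmetric, and equal to $1$ on the diagonal. Put
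\[
P=\rho_{12}\rho_{23}\rho_{31},\qquad \cc=Q/P,\qquad \sh=T/P .
\]
Then $P^2=\Pi$. The function $\sh$ is holomorphic and alternating. The function $\cc$ is holomorphic and symmetric. It equals $1$ when two arguments coincide, because $Q$ and $P$ have the same residue.

Since $P_{123}P_{134}=-\Omega_{13}\rho_{12}\rho_{23}\rho_{34}\rho_{41}$, the hypothesis says that
\[
\sh_{123}\cc_{134}+\cc_{123}\sh_{134}=\frac{U_{1234}}{\rho_{12}\rho_{23}\rho_{34}\rho_{41}} .
\]
The right side is cyclically invariant, so
\begin{equation}\label{F1}
\sh_{123}\cc_{134}+\cc_{123}\sh_{134}=\sh_{234}\cc_{124}+\cc_{234}\sh_{124}.
\end{equation}
Exchanging $x_2$ and $x_3$ gives
\begin{equation}\label{F2}
\cc_{123}\sh_{124}-\sh_{123}\cc_{124}=\cc_{234}\sh_{134}-\sh_{234}\cc_{134}.
\end{equation}
Let $\delta=x_4-x_3$. For $i=1,2$ the symmetries give $\cc_{i34}=1+O(\delta^2)$ and $\sh_{i34}=b_i\delta+O(\delta^2)$, where $b_i$ is a function of $x_i,x_3$. Write $\cc=\cc_{123}$ and $\sh=\sh_{123}$, and let a prime denote $\partial/\partial x_3$. The terms of order $\delta$ in \eqref{F1} and \eqref{F2} are
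\[
\sh'=\cc\,(b_1-b_2),\qquad \cc\sh'-\sh\cc'=b_1-b_2 .
\]
Hence $(\cc^2-1)\sh'=\sh\cc\cc'$, which means that $(\cc^2-1)/\sh^2$ does not depend on $x_3$. This function is symmetric, so it is a constant $\lambda\in R$. This proves the first assertion.

Now let $\xi=\cc+\mu\sh$, so that $\xi^{-1}=\cc-\mu\sh$. Put $\alpha=\xi_{123}\xi_{134}$ and $\beta=\xi_{234}\xi_{124}$. Multiplying \eqref{F1} by $2\mu$ gives $\alpha-\alpha^{-1}=\beta-\beta^{-1}$, or
\[
(\alpha-\beta)\bigl(1+(\alpha\beta)^{-1}\bigr)=0 .
\]
The second factor equals $2$ when all four points coincide, so $\alpha=\beta$. Multiplication by $\Omega_{24}P_{123}P_{134}=\Omega_{13}P_{234}P_{124}$ turns this into \eqref{flip} for $A=Q+\mu T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kum}]
Let $(T,U)$ be a nonzero element of $\ker M(Q)$. Then $T\neq0$. By Lemma~\ref{lem:key} and Theorem~\ref{thm:cubic}, there are $L\in J^\circ$ and $\mu\in\C$ with $Q=Q_L$ and $\mu T=T_L$. If $Q_{L'}=Q_L$, then \eqref{three} gives $T_{L'}=\pm T_L$, so $L'$ is $L$ or $L^\vee$.

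If $L$ is not a half-period, then $T_L\ne0$ and so $\mu\neq0$. Together with \eqref{MK}, this shows that $\ker M(Q_L)$ is spanned by $(T_L,U_L)$.

Let $L$ be a half-period. Then $T_L=U_L=0$. Differentiating \eqref{MK} shows that the first derivatives of $(T_L,U_L)$ lie in the kernel, and they span a space of dimension $g$. Conversely, let $(T,U)$ be a nonzero element of the kernel. Here $\lambda=0$, so Lemma~\ref{lem:key} applies with $\mu=\epsilon$. It shows that $(0,T)$ is tangent to $X$ at $A_L$. Hence the kernel has dimension exactly $g$. This proves (1) and (2).

The coordinates of $(T_L,U_L)$ generate the ideal of the half-periods. So $L\mapsto(Q_L,[T_L,U_L])$ extends to the blow-up and descends to a morphism $\widetilde{\Kum}\to Y$. By what we have proved, this morphism is bijective. By Lemma~\ref{lem:iso}, it remains to show that the scheme $\{M(Q)(T,U)=0\}$ in $\mathcal Q\times(\mathcal T\oplus\mathcal U)$ has tangent spaces of dimension at most $g+1$ wherever $T\ne0$.

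A tangent vector $(\dot Q,\dot T,\dot U)$ gives, by Lemma~\ref{lem:key}, an element $\lambda+\epsilon\dot\lambda$, and $\dot\lambda$ is linear in the vector. Consider the subspace $\dot\lambda=0$, which has codimension at most one. Choose $\mu\in\C$ with $\mu^2=\lambda$. On this subspace, $(\dot Q,\mu\dot T)$ is tangent to $X$ at $Q+\mu T$.

If $\mu\ne0$, this vector determines $(\dot Q,\dot T,\dot U)$, so the subspace has dimension at most $g$. If $\mu=0$, the point $Q+\mu T$ is a half-period, and therefore $\dot Q=0$. Then $(\dot T,\dot U)\in\ker M(Q)$, and the subspace again has dimension at most $g$. This proves (3).

Where the kernel has dimension one, $M$ is locally equivalent to the direct sum of an identity matrix and a single column. There $Y$ projects isomorphically onto the scheme of maximal minors, which gives the last assertion.
\end{proof}

\subsection{Determinantal form in the functions $\wp_{ij}$ alone}
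Let $\mathcal R=H^0(K^2)\otimes H^0(K)$, a space of dimension $3g(g-1)$. For $\tau\in\mathcal R$ put $\tau^t(x,y)=\tau(y,x)$. For $\Omega\in\mathcal B$ consider the meromorphic $1$-form on $V^2$ given in local coordinates by
\[
\eta(\Omega,\tau)=\frac{\tau\,\dd x-\tau^t\,\dd y}{\Omega}.
\]
Its poles are bounded by $Z$, it changes sign under transposition, and it vanishes at every point of $\Delta$. A holomorphic $1$-form on $V^2$ which vanishes at the points of $\Delta$ is zero. Therefore
\begin{equation}\label{hol}
\eta(\Omega,\tau)\text{ is holomorphic only if }\tau=0 .
\end{equation}
The form $\eta(\Omega,\tau)$ is closed exactly when
\begin{equation}\label{N}
N(\Omega)\tau:=\Omega\,(\partial_y\tau+\partial_x\tau^t)-\tau\,\partial_y\Omega-\tau^t\,\partial_x\Omega=0 .
\end{equation}
Up to sign this expression is $\Omega^2\dd\eta$, so it is a global section of $K^3\boxtimes K^3(3\Delta)$. Thus $N(\Omega)$ is a matrix with $3g(g-1)$ columns and at most $(6g-2)^2$ rows, whose entries are affine-linear in the $p_{ij}$.

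Put $\tau_L(x,y)=T_L(x,x,y)$. By \eqref{T}, its coefficients are linear combinations of the $\wp_{ijk}$. Let $\zeta_k=\partial_k\ln\theta$. From $2T(x,y,z)=-\nabla_z\Omega(x,y)$ and \eqref{fay1} we get
\[
\frac{2T(x,y,z)}{\Omega(x,y)}=-\sum_k\bigl[\zeta_k(u+y-x)+\zeta_k(u+x-y)-2\zeta_k(u)\bigr]\dd u_k(z).
\]
Taking $z=x$ and $z=y$ gives
\begin{equation}\label{Phi}
\eta(\Omega_L,\tau_L)=\tfrac12\,\dd\Phi,\qquad
\Phi=\ln\frac{\theta(u+y-x)}{\theta(u+x-y)}+2\sum_k\zeta_k(u)\int_y^x\dd u_k .
\end{equation}
So $N(\Omega_L)\tau_L=0$ for every curve, and the residue divisor of $\eta(\Omega_L,\tau_L)$ is $\frac12(D_L-D_L^t)$. In particular $\tau_L\ne0$ unless $L$ is a half-period.

Let $Y'\subset\mathcal B\times\mathbb P(\mathcal R)$ be the subscheme defined by \eqref{N}.

\begin{prop}\label{prop:N}
Let $V$ be any curve.

{\rm(a)} If the divisor $Z$ of $\Omega$ is prime, then $\ker N(\Omega)=0$.

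{\rm(b)} Let $D_L$ be prime. If $L$ is not a half-period, then $\ker N(\Omega_L)=\C\tau_L$. If it is one, then the $g$ first derivatives of $\tau_L$ form a basis of the kernel. In both cases the tangent spaces of $Y'$ at the points over $\Omega_L$ have dimension at most $g$.
\end{prop}

\begin{proof}
(a) A closed form which changes sign under transposition has zero residue along a symmetric prime divisor. By Lemma~\ref{lem:CM}, a closed $\eta(\Omega,\tau)$ is therefore holomorphic, and \eqref{hol} applies.

(b) Write $D=D_L$ and $\Omega=\Omega_L$. For $0\neq\tau\in\ker N(\Omega)$ put $\eta=\eta(\Omega,\tau)$. A tangent vector $(\dot\Omega,\dot\tau)$ to the scheme \eqref{N} in $\mathcal B\times\mathcal R$ makes the form
\[
\dot\eta=\eta(\Omega,\dot\tau)-w\eta,\qquad w=\dot\Omega/\Omega,
\]
closed. We must show that such vectors form a space of dimension at most $g+1$. Note that $w$ vanishes on $\Delta$, so it is zero if it is constant. When $w=0$ we have $\dot\tau\in\ker N(\Omega)$.

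\emph{Case $D\neq D^t$.} By Lemma~\ref{lem:CM} and \eqref{hol}, an element of the kernel is determined by its residue along $D$. So the kernel is $\C\tau_L$, and we may take $\tau=\tau_L$.

Near any point of $Z$ choose local equations $s,s'$ of $D,D^t$ with $\Omega=ss'$. Then $\eta-\frac12(\dd s/s-\dd s'/s')$ is holomorphic. By Lemma~\ref{lem:CM}, $\dot\eta$ is the sum of a form with simple poles and of $\dd(h/ss')$, with $h$ holomorphic. Comparing double poles gives $\dot\Omega=2h$ on $D$ and $\dot\Omega=-2h$ on $D^t$. Hence
\[
\dot\Omega=\tfrac12(\dot\Omega-2h)+\tfrac12(\dot\Omega+2h)\in(s,s').
\]
So locally $w\in\OO(D)+\OO(D^t)$. The first summand is unique modulo $\OO$, and defines a global section of $\OO_D(D)$. If this section vanishes, then $w$ has no pole along $D$. By symmetry it has none along $D^t$, so $w=0$. By Lemma~\ref{lem:D}(b), the tangent space has dimension at most $g+1$.

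\emph{Case $D=D^t$.} Now $Z=2D$, and the residue of $\eta$ along $D$ is zero. So locally $\eta=\dd f$ with $f\in\OO(D)$. The polar parts of these $f$ define a section of $\OO_D(D)$, which is nonzero by \eqref{hol}. Hence $\dim\ker N(\Omega)\le g$.

Since $\tau_L=0$, every directional derivative $\partial_v\tau_L$ lies in the kernel. Suppose $\partial_v\tau_L=0$. By \eqref{Phi}, the difference $\partial_v\ln S_{12}-\partial_v\ln S_{21}$ has no poles. The sum of these two terms is $\partial_v\ln\Omega=0$. So $\partial_v\ln S_{12}$ has no poles, and $\partial_vA/A$ is constant, hence zero. Theorem~\ref{thm:cubic} gives $v=0$. This proves the assertion about the kernel.

Near a general point of $D$ take coordinates $s=1/f$ and $z$, and write $w=a(z)s^{-2}+O(s^{-1})$. The function $a=(w/f^2)|_D$ does not depend on the choice of $f$. It is a rational function on $D$, linear in $\dot\Omega$. Closedness of $\dot\eta$ means
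\[
\dd w\wedge\dd f=\dd\,\eta(\Omega,\dot\tau).
\]
The right side has a pole of order at most $3$. On the left, the coefficient of $s^{-4}\,\dd s\wedge\dd z$ is $a'(z)$. So $a$ is constant on $D$. If $a=0$, then $w\in H^0(\OO(D))=\C$, and thus $w=0$. The tangent space again has dimension at most $1+g$.
\end{proof}

\begin{theorem}\label{thm:wp}
Suppose $\operatorname{End}\Jac(V)=\mathbb Z$. For $\Omega\in\mathcal B$ with coordinates $p_{ij}$ the following are equivalent:
\begin{enumerate}
\item $p_{ij}=\wp_{ij}(u)$ for some $u\in J^\circ$;
\item the divisor $Z$ of $\Omega$ is not prime;
\item $\operatorname{rank}N(\Omega)<3g(g-1)$.
\end{enumerate}
The point $u$ is unique up to sign. The corank of $N(\Omega)$ is $g$ if $u$ is a half-period, and $1$ otherwise. The scheme $Y'$ is isomorphic to $\widetilde{\Kum}$.
\end{theorem}

\begin{proof}
By the hypothesis, every line bundle on $V^2$ has the form $L\boxtimes L'(m\Delta)$. Let $\Gamma$ be a component of $Z$ with $\OO(\Gamma)$ of this form. From $\Gamma\cdot\Delta=0$ we get $\deg L+\deg L'=m(2g-2)$. Let $F$ be the sum of one fibre of each projection, which is ample. Then $\Gamma\cdot F=2gm$, so $m\geq1$. On the other hand $Z\cdot F=4g$.

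Thus either $Z$ is prime, or it is a sum of two prime divisors with $m=1$. In the second case Lemma~\ref{lem:D}(a) shows that one of them is some $D_L$. The other has class $L^\vee\boxtimes L(\Delta)$, so it is $D_L^t$, and $\Omega=\Omega_L$. This proves that (1) and (2) are equivalent, that every $D_L$ is prime, and that $u$ is unique up to sign.

Proposition~\ref{prop:N} now gives the equivalence with (3) and the coranks. It also shows that the coordinates of $\tau_L$ generate the ideal of the half-periods, and that $L\mapsto(\Omega_L,[\tau_L])$ induces a bijective morphism $\widetilde{\Kum}\to Y'$. By the bound on tangent spaces and Lemma~\ref{lem:iso}, this morphism is an isomorphism.
\end{proof}

A very general curve satisfies the hypothesis. The equivalence of (1) and (3) is a constructible condition in families, so it holds on a dense Zariski open subset of the moduli space. For the remaining curves we have the following.

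\begin{cor}\label{cor:comp}
For every curve, the closure of the image of $u\mapsto(\wp_{ij}(u))$ is an irreducible component of the scheme defined by the maximal minors of $N$. This scheme is generically reduced along it.
\end{cor}

\begin{proof}
By \eqref{fay1}, $D_L$ is the pull-back of a translate of the theta divisor under the difference map $V^2\to\Jac(V)$. The singular locus of the theta divisor has codimension at least $3$ in $\Jac(V)$. So for general $L$ the curve $D_L$ is smooth, by Kleiman's transversality theorem. It is nef and big, hence connected, and therefore prime.

By Proposition~\ref{prop:N}(b), the scheme of minors has a tangent space of dimension at most $g$ at such an $\Omega_L$. This scheme contains the image of $J^\circ$. The image has dimension $g$, since $D_L\le Z$ leaves finitely many possibilities for $L$.
\end{proof}

\section{Applications}

\subsection{Hyperelliptic curves}
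Let $V$ be the curve $y^2=f(x)$, with $\dd u_i=x^{i-1}\dd x/y$ and with $\omega$ as in \cite{BEL}. Let $H=(h_{ik})$ be the matrix of \cite{BEL}, with $p_{ij}$ in place of $\wp_{ij}$. Put $H_{ab}=\sum_{i,k}h_{ik}x_a^{i-1}x_b^{k-1}$, so that $H_{aa}=f(x_a)$. Then
\[
\Omega_{12}=\frac{y_1y_2+H_{12}}{2(x_1-x_2)^2}\,\frac{\dd x_1\dd x_2}{y_1y_2}.
\]
With $d=(x_1-x_2)(x_2-x_3)(x_3-x_1)$ we may take
\[
Q^0=\frac{y_1y_2y_3+y_1H_{23}+y_2H_{31}+y_3H_{12}}{4d}\,
\frac{\dd x_1\dd x_2\dd x_3}{y_1y_2y_3}.
\]
Indeed, for $x_2=x_1$ the numerator vanishes when $y_2=-y_1$, and equals $2y_1(y_1y_3+H_{13})$ when $y_2=y_1$. A count of degrees shows that there are no poles at infinity.

The hyperelliptic involution takes $L$ to $L^\vee$, so it fixes $Q_L$. It also fixes $Q^0$, while it changes the sign of holomorphic $3$-differentials. Hence $q_{ijk}=0$ on $J^\circ$. So for every hyperelliptic curve Theorem~\ref{thm:kum} is a statement about the $\wp_{ij}$ alone.

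Expanding and using $y_a^2=H_{aa}$, we find
\[
(y_1y_2y_3+y_1H_{23}+y_2H_{31}+y_3H_{12})^2-2\prod_{a<b}(y_ay_b+H_{ab})=-\det(H_{ab})_{a,b=1}^3 .
\]
Therefore \eqref{three} becomes
\[
4d^2\Bigl(\sum_{i,j,k}\wp_{ijk}\,x_1^{i-1}x_2^{j-1}x_3^{k-1}\Bigr)^2=-\det(H_{ab})_{a,b=1}^3 .
\]
The leading coefficient in $x_2$ and $x_3$ is the sum, with weights $x_1^{i+k-2}$, of the cubic relations
\[
4\wp_{ggi}\wp_{ggk}=-\det H\bigl[{}^{i,\,g+1,\,g+2}_{k,\,g+1,\,g+2}\bigr]
\]
of \cite{BEL}, where the brackets list the rows and columns of a submatrix.

\subsection{Curves for which the $\wp_{ij}$ do not suffice}
Some hypothesis is needed in Theorem~\ref{thm:wp}, and the coordinates $q_{ijk}$ cannot in general be omitted from Theorem~\ref{thm:kum}.

\begin{prop}
For each $g\ge4$ there is a bielliptic curve of genus $g$ for which the $\wp_{ij}$ do not separate the points of $\Kum^\circ$.
\end{prop}

\begin{proof}
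Let $B$ be a line bundle of degree $g-1\geq3$ on an elliptic curve $V_1$. Let $V\subset V_1\times\mathbb P^1$ be the zero set of a general section $F=f_0+f_1z+f_2z^2$ of $B\boxtimes\OO(2)$. Then $V$ is smooth and connected, and $f_0,f_1,f_2\in H^0(B)$ are linearly independent. Omitting pull-backs from the notation, we have $K=B$, so $V$ has genus $g$.

Let $\varphi:V\to V_1$ be the double cover, and $\Gamma\subset V^2$ the graph of its involution. Since $F(\varphi(x),z(x))=0$, the quotient
\[
G(x,y)=\frac{F(\varphi(x),z(y))}{z(x)-z(y)}
\]
is a holomorphic section of $B(-1)\boxtimes\OO(1)$ on $V^2$. It vanishes on $\Gamma$, but not identically on $\Delta$.

Let $\alpha$ be a nontrivial line bundle of degree $0$ on $V_1$, with Szeg\H o kernel $S_\alpha$. The pull-back of $S_\alpha$ to $V^2$ has polar divisor $\Delta+\Gamma$. Hence $G\,S_\alpha$ is a section of $L_\alpha\boxtimes L_\alpha^\vee(\Delta)$, where
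\[
L_\alpha=\alpha\otimes B(-1),\qquad L_\alpha^\vee=\alpha^{-1}(1).
\]
Its restriction to $\Delta$ is a nonzero constant. By Lemma~\ref{lem:D}(a), $L_\alpha\in J^\circ$ and $G\,S_\alpha$ is a multiple of its Szeg\H o kernel. The product $S_\alpha(x,y)S_\alpha(y,x)$ does not change when $\alpha$ is replaced by $\alpha^{-1}$. So $\Omega_{L_\alpha}=\Omega_{L_{\alpha^{-1}}}$.

For general $\alpha$ we have $L_{\alpha^{-1}}\not\cong L_\alpha$. If $L_{\alpha^{-1}}\cong L_\alpha^\vee$, then $B(-2)$ is trivial on $V$. But the exact sequence of $V\subset V_1\times\mathbb P^1$ identifies $H^0(V,B(-2))$ with the kernel of
\[
\C^3=H^1(\OO\boxtimes\OO(-4))\longrightarrow H^1(B\boxtimes\OO(-2))=H^0(V_1,B).
\]
This map is given by $f_0,f_1,f_2$, so it is injective. Thus $L_\alpha$ and $L_{\alpha^{-1}}$ are distinct points of $\Kum^\circ$ with the same $\wp_{ij}$.
\end{proof}

\section*{Concluding remarks}

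The equations \eqref{flip}, \eqref{M} and \eqref{N} involve only the canonical bundle and the diagonals. They require no plane model, base point or theta characteristic. Once the curve is given, their coefficients are found by linear algebra in Riemann--Roch spaces.

Three questions are left open.
\begin{itemize}
\item We have treated only the complement of the theta divisor. In the hyperelliptic case \cite{BEL} also determines the rank of $\sigma^2H$ on the divisor itself. What are the corresponding statements for $M$ and $N$?
\item At the half-periods we do not claim that the maximal minors of $M$ or $N$ generate the prime ideal, nor that $(p,q)$ embeds the singular variety $\Kum^\circ$. These points are covered instead by the smooth models $Y$, $Y'$ and by Corollary~\ref{cor:ideal}. Is $(p,q)$ a closed embedding for every curve?
\item For which curves does the scheme in Corollary~\ref{cor:comp} have further components?
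\end{itemize}

\begin{thebibliography}{99}
\bibitem{An} G. W. Anderson, \emph{Abeliants and their application to an elementary construction of Jacobians}, Adv. Math. 172 (2002); arXiv:math/0112321.
\bibitem{Ba} H. F. Baker, \emph{An introduction to the theory of multiply periodic functions}, Cambridge Univ. Press, 1907.
\bibitem{Bea} A. Beauville, \emph{Jacobiennes des courbes spectrales et syst\`emes hamiltoniens compl\`etement int\'egrables}, Acta Math. 164 (1990).
\bibitem{BB} D. Ben-Zvi and I. Biswas, \emph{Opers and theta functions}, Adv. Math. 181 (2004); arXiv:math/0204301.
\bibitem{Ber} J. Bernatska, \emph{Abelian function fields on Jacobian varieties}, arXiv:2412.05455.
\bibitem{BEL} V. M. Buchstaber, V. Z. Enolskii and D. V. Leykin, \emph{Hyperelliptic Kleinian functions and applications}, arXiv:solv-int/9603005.
\bibitem{BEL2} V. M. Buchstaber, V. Z. Enolskii and D. V. Leykin, \emph{Uniformization of Jacobi varieties of trigonal curves and nonlinear differential equations}, Funct. Anal. Appl. 34 (2000).
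\bibitem{CM} D. Cerveau and J.-F. Mattei, \emph{Formes int\'egrables holomorphes singuli\`eres}, Ast\'erisque 97 (1982).
\bibitem{DHS} E. D'Hoker, M. Hidding and O. Schlotterer, \emph{Cyclic products of higher-genus Szeg\"o kernels, modular tensors and polylogarithms}, arXiv:2308.05044.
\bibitem{Do} I. V. Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge Univ. Press, 2012.
\bibitem{EEO} J. C. Eilbeck, M. England and Y. \^Onishi, \emph{Abelian functions associated with genus three algebraic curves}, arXiv:1008.0289.
\bibitem{Fa} J. D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.
\bibitem{Gao} S. Gao, \emph{Factoring multivariate polynomials via partial differential equations}, Math. Comp. 72 (2003).
\bibitem{Kh} A. Khaled, \emph{\'Equations d\'efinissant des vari\'et\'es de Kummer}, Math. Ann. 295 (1993).
\bibitem{LT} J. Laga and J. A. Thorne, \emph{Kummers, spinors, and heights}, arXiv:2507.06865.
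\bibitem{Mu1} D. Mumford, \emph{On the equations defining abelian varieties. I}, Invent. Math. 1 (1966).
\bibitem{Mu2} D. Mumford, \emph{Tata lectures on theta II}, Birkh\"auser, 1984.
\bibitem{Pa} N. Partouche, \emph{Number of equations defining the Kummer varieties of hyperelliptic curves}, arXiv:2610.35097.
\bibitem{PP} C. Pauly and E. Previato, \emph{Singularities of $2\Theta$-divisors in the Jacobian}, arXiv:math/9803013.
\bibitem{Ru} W. Ruppert, \emph{Reduzibilit\"at ebener Kurven}, J. Reine Angew. Math. 369 (1986).
\end{thebibliography}
\end{document}
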